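\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\var}{Var}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Minimax rates for Wasserstein deconvolution with ordinary smooth error in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a probability measure on $\R^d$, subject only to a moment condition, from a sample blurred by a known ordinary smooth error of index $\beta>0$. Given enough moments, the minimax risk for the loss $W_p^p$, $p\ge1$, is of order $n^{-p/(2\beta+d)}\vee n^{-1/2}$. The one exception is $d=p=1$, $\beta=1/2$, where the order is $\sqrt{\log n/n}$. In dimension one, this improves the upper bound of Dedecker, Fischer and Michel for all $p>1$ and $\beta\ge1/2$, and disproves their conjecture that it is optimal. On the critical line $2p=2\beta+d$ we use a bounded variation condition on the error, which holds in the usual examples and cannot be dropped. The same proof removes the logarithm from the Fournier--Guillin bound for the empirical measure when $d=2p\ge3$.
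\end{abstract}

\section{Introduction}

Suppose that we observe
\[
Y_i=X_i+\e_i,\qquad i=1,\dots,n,
\]
where $(X_i)$ and $(\e_i)$ are two independent samples in $\R^d$. The law $\mu_\e$ of the errors is known, and the goal is to recover the law $\mu$ of the $X_i$'s, which need not have a density. For $p\ge1$, the loss is
\[
W_p^p(\mu,\nu)=\inf_\pi\int|x-y|^p\,\pi(dx,dy),
\]
the infimum being over all couplings of $\mu$ and $\nu$. The choice of the norm only affects constants, and $|\cdot|$ will be the maximum norm.

This problem was considered by \citet{CCDM11} in connection with geometric inference. For supersmooth errors, the minimax rates were found by \citet{DM13}. For ordinary smooth errors, whose characteristic function decays like $|t|^{-\beta}$, \citet{DFM15} proved in dimension one the upper bounds
\begin{equation}\label{eq:DFM}
n^{-\frac p{2p+2\beta-1}}\quad(\beta>\tfrac12),\qquad
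\sqrt{\log n/n}\quad(\beta=\tfrac12),\qquad
n^{-1/2}\quad(\beta<\tfrac12),
\end{equation}
and the lower bound $n^{-p/(2\beta+1)}$. The two agree for $p=1$ and $\beta>1/2$. For $p>1$, these authors conjectured that \eqref{eq:DFM} is the right order. Bayesian procedures were studied by \citet{GV16} and, for $W_1$, by \citet{RS24}, whose multivariate results are discussed in Remark~\ref{rem:RS}. \citet{S26} treats multivariate distribution functions, and $W_1$ for product measures. To our knowledge, \eqref{eq:DFM} has remained the best upper bound for $p>1$.

We show that the right order, in any dimension, is $n^{-\gamma}$ with
\begin{equation}\label{eq:gamma}
\gamma=\min\Big(\frac p{2\beta+d},\frac12\Big),
\end{equation}
except when $d=p=1$ and $\beta=1/2$. For example, with Laplace errors on the line, the risk for $W_2^2$ is of order $n^{-2/5}$, whereas \eqref{eq:DFM} gives $n^{-2/7}$. We also find the rate when $\mu$ has too few moments for $n^{-\gamma}$ to be attained.

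The proof starts from a multiscale bound on $W_p^p$. Such bounds, based on dyadic partitions, are used by \citet{DSS13}, \citet{FG15} and \citet{WB19}. A version with smooth kernels, which is what deconvolution requires, was recently given by \citet{Z26}: on a ball, $W_p^p(\mu,\nu)$ is at most a constant times the norm of $\mu-\nu$ in the Besov space $B^{-p}_{1,1}$. These inequalities add up the contributions of all scales. They therefore lose a logarithm on the critical line $2p=2\beta+d$, where all scales contribute equally. Our main tool, Proposition~\ref{prop:transport}, selects one scale at each point and subtracts the mass already present at that scale. For $p>1$, this removes the logarithm. The estimator is a minimum distance estimator, as in \citet{DFM15}, combined with a local choice of the bandwidth in the spirit of \citet{GL11}. We do not address its numerical computation.

Section~\ref{sec:noerror} gives the consequence for direct observations. The estimator and the upper bounds are presented in Section~\ref{sec:upper}, and the lower bounds in Section~\ref{sec:lower}. Sections~\ref{sec:proof1} and~\ref{sec:proof2} contain the proofs of the two propositions behind the upper bounds. The letters $c,C$ denote positive constants that may vary from one occurrence to the next.

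\section{The case without error}\label{sec:noerror}

Let $\mu_n$ be the empirical measure of $X_1,\dots,X_n$. \citet{FG15} proved that, if $\mu$ has enough moments, $\E W_p^p(\mu_n,\mu)$ is $O(n^{-1/2})$ for $p>d/2$, $O(n^{-p/d})$ for $p<d/2$, and $O(n^{-1/2}\log n)$ for $p=d/2$; see \citet{F22} for explicit constants. When $p=1$ and $d=2$, the uniform law on the square gives $\sqrt{\log n/n}$ \citep{AKT84}, so that some logarithm is needed. Whether the logarithmic factor for $d=2p$ has the correct order is recorded as an open question by \citet{HSM22}. For $p>1$, it can be removed altogether.

\begin{theo}\label{theo:emp}
Let $d\ge3$ and $p=d/2$. If $\int_0^\infty x^{p-1}\sqrt{P(|X|\ge x)}\,dx<\infty$, then
\[
\E W_p^p(\mu_n,\mu)\le Cn^{-1/2},
\]
where $C$ depends only on $d$ and on an upper bound for this integral.
\end{theo}

The order $n^{-1/2}$ is attained by any measure with exactly two points in its support. The theorem is proved at the end of Section~\ref{sec:upper}.

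\section{Upper bounds for $W_p$ in deconvolution}\label{sec:upper}

\subsection{Construction of the estimator}

We write $\star$ for convolution and $\nu^*(t)=\int e^{i\langle t,x\rangle}\nu(dx)$ for the Fourier transform of a measure or a function. Let $m=\lfloor d/2\rfloor+1$. We assume that $\mu_\e^*$ has no zero, that $r_\e=1/\mu_\e^*$ is of class $C^m$, and that, for some $\beta\ge0$,
\begin{equation}\label{eq:H}
|\partial^\alpha r_\e(t)|\le c(1+|t|)^\beta\qquad\text{for all $t$ and all derivatives of order at most $m$.}
\end{equation}
Put $\tau=\beta+d/2$. In the critical case $\tau=p$ we shall also use the condition
\begin{equation}\label{eq:V}
\int_{|t|\le R}|\nabla r_\e(t)|\,dt\le cR^{\beta+d-1}\qquad\text{for all }R\ge1.
\end{equation}

Some notation on cubes is needed. Let $A_0=[-2,2)^d$ and, for $k\ge1$,
\[
A_k=[-2^{k+1},2^{k+1})^d\setminus[-2^k,2^k)^d .
\]
Set $L(z)=2^k$ for $z\in A_k$, so that $L(z)\le1+|z|\le3L(z)$. Let $\cQ$ be the family of half-open dyadic cubes $Q$ that lie in some $A_k$ and have side $\ell_Q\le2^k$. Those with $\ell_Q=2^k$ are the \emph{roots}, and they form the family $\cR$. The \emph{children} of $Q$ are its $2^d$ dyadic subcubes of side $\ell_Q/2$, and $aQ$ is the half-open cube with the same center as $Q$ and side $a\ell_Q$. A \emph{partition} is a partition $\cP$ of $\R^d$ into cubes of $\cQ$, with finitely many cubes in each $A_k$. We denote by $\cT(\cP)$ the family made of the cubes of $\cP$, their children, and their ancestors in $\cQ$. Finally, for a probability measure $\nu$, let
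\[
b_Q(\nu)=\ell_Q^p\,\nu(2Q).
\]

The construction has three steps.

\begin{enumerate}
\item \textbf{Kernel estimators.} Fix an integer $K>\max(p,\tau)$. Fix an even $C^\infty$ function $\kappa$, supported in $[-1/8,1/8]^d$, with integral $1$ and vanishing moments of orders $1,\dots,K-1$. The bandwidth $h$ always ranges over $\{2^j:j\in\Z\}$. Let $\kappa_h=h^{-d}\kappa(\cdot/h)$, define $\tilde\kappa_h$ by $\tilde\kappa_h^*(t)=\kappa^*(ht)r_\e(t)$, and put
\[
\hat f_h(x)=\frac1n\sum_{i=1}^n\tilde\kappa_h(x-Y_i).
\]
This is the usual deconvolution kernel estimator, and $\E\hat f_h=\kappa_h\star\mu$.

\item \textbf{Local discrepancies.} Let $w(a)=\min(a^{p-1},a^{p-K})$ for $a>0$. For a family of functions $u=(u_h)$ and a cube $Q\in\cQ$, set
\[
e_h(z)=h^{-d}\int_{|x-z|\le h/4}|u_h(x)|\,dx,\qquad
D_Q(u)=\int_Q\sum_{h\le L(z)}h^p\,w(\ell_Q/h)\,e_h(z)\,dz .
\]
Clearly $D_Q$ satisfies the triangle inequality. We write $D_Q(\mu-\nu)$ when $u_h=\kappa_h\star(\mu-\nu)$, and $\Delta_Q(\nu)$ when $u_h=\hat f_h-\kappa_h\star\nu$.

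\item \textbf{Minimum distance.} With the constant $C_0$ of Proposition~\ref{prop:transport} below, let
\[
\Gamma(\nu)=\inf_{\cP}\Big\{\sum_{Q\in\cP}b_Q(\nu)+\sum_{Q\in\cR}\Delta_Q(\nu)+\sum_{Q\in\cT(\cP)}\big(C_0\Delta_Q(\nu)-b_Q(\nu)\big)_+\Big\}.
\]
The estimator $\tilde\mu_n$ is any probability measure with a finite moment of order $p$ such that $\Gamma(\tilde\mu_n)\le\inf_\nu\Gamma(\nu)+1/n$, the infimum being over all such measures.
\end{enumerate}

\begin{rem}
The infimum over $\cP$ splits along the sets $A_k$. Thus $\Gamma=\sum_k\Gamma_k$, where $\Gamma_k$ involves only the cubes of $A_k$ and is a countable infimum. In particular $\Gamma$ is jointly Borel in the sample and in $\nu$, and $\tilde\mu_n$ can be chosen universally measurable \citep[Proposition~7.50]{BS78}. No information on the tails of $\mu$ is used.
\end{rem}

\subsection{A first upper bound for $W_p^p(\tilde\mu_n,\mu)$}

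The following inequality is deterministic.

\begin{prop}\label{prop:transport}
There is a constant $C_0\ge1$, depending only on $p,d,K,\kappa$, with the following property. Let $\mu,\nu$ be probability measures with finite moments of order $p$, and let $\cP,\cP'$ be partitions. Then there is a partition $\cW\subset\cT(\cP)\cap\cT(\cP')$ such that
\begin{multline*}
W_p^p(\mu,\nu)+\sum_{Q\in\cW}\big(b_Q(\mu)+b_Q(\nu)\big)\\
\le C_0\Big(\sum_{Q\in\cP}b_Q(\mu)+\sum_{Q\in\cP'}b_Q(\nu)+\sum_{Q\in\cR}D_Q(\mu-\nu)+\sum_{Q\in\cW}D_Q(\mu-\nu)\Big).
\end{multline*}
\end{prop}

The sum on the left is finite, being at most $C\int L^p\,d(\mu+\nu)$. Move it to the right, use $D_Q(\mu-\nu)\le\Delta_Q(\mu)+\Delta_Q(\nu)$, and take the infimum over $\cP$ and $\cP'$. This gives
\begin{equation}\label{eq:two}
W_p^p(\mu,\nu)\le C_0\big(\Gamma(\mu)+\Gamma(\nu)\big),
\end{equation}
and therefore
\begin{equation}\label{eq:oracle}
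W_p^p(\tilde\mu_n,\mu)\le2C_0\,\Gamma(\mu)+C_0/n .
\end{equation}
We are left with the task of bounding $\E\Gamma(\mu)$.

\subsection{Main results}

Let $T(x)=P(|X|\ge x)+P(|\e|\ge x)$, and recall that $\gamma$ is defined in \eqref{eq:gamma}.

\begin{prop}\label{prop:gen}
Assume that \eqref{eq:H} holds, that $(p,\tau)\ne(1,1)$, and that $\e$ has a finite moment of some order larger than $p$. If $\tau=p$, assume also \eqref{eq:V}. Then there exist $s>p$ and $C$, independent of $\mu$ and $n$, such that
\[
\E\Gamma(\mu)\le\frac C{\sqrt n}+C\sum_{k\ge0}2^{kp}\pi_k\min\big\{1,(n\pi_k)^{-\gamma}\big\},
\qquad\pi_k=T(2^{k-3})+(1+k)2^{-2ks}.
\]
If $\tau=p>1$ and \eqref{eq:V} is not assumed, the same bound holds with $C\sqrt{\log(2n)}$ in place of $C$.
\end{prop}

\begin{theo}\label{theo:upper}
Let $d\ge1$, $p\ge1$ and $\beta\ge0$, with $(p,\tau)\ne(1,1)$. Assume \eqref{eq:H}. If $\tau=p$, assume also \eqref{eq:V}.
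\begin{enumerate}
\item If
\begin{equation}\label{eq:tail}
\int_0^\infty x^{p-1}T(x)^{1-\gamma}\,dx<\infty,
\end{equation}
then
\[
\E W_p^p(\tilde\mu_n,\mu)\le
\begin{cases}
C\,n^{-p/(2\beta+d)}&\text{if }2\beta+d>2p,\\
C\,n^{-1/2}&\text{if }2\beta+d\le2p.
\end{cases}
\]
\item If $\E|X|^q+\E|\e|^q<\infty$ for some $q$ with $p<q<p/(1-\gamma)$, then
\[
\E W_p^p(\tilde\mu_n,\mu)\le Cn^{-(q-p)/q}.
\]
\end{enumerate}
The constant $C$ depends on $\mu$ only through an upper bound for the integral in \eqref{eq:tail}, or for $\E|X|^q$. If $\tau=p>1$ and \eqref{eq:V} is not assumed, both bounds hold with an extra factor $\sqrt{\log(2n)}$.
\end{theo}

\begin{rem}
Let $d=1$. Then \eqref{eq:H} concerns $r_\e$ and $r_\e'$ only, whatever $p$. Condition \eqref{eq:tail} is equivalent to the same condition with $P(|Y|\ge x)$ in place of $T(x)$. Indeed $P(|Y|\ge x)\le T(x/2)$ and, by independence, $T(x+a)\le4P(|Y|\ge x)$ for a large fixed $a$. Since $\gamma\le1/2$, both conditions follow from those of \citet[Theorem~3.1]{DFM15}. So, under their assumptions alone, Theorem~\ref{theo:upper} improves on \eqref{eq:DFM} for all $p>1$ and $\beta\ge1/2$. The gain is a power of $n$ when $\beta>1/2$.
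\end{rem}

\begin{proof}[Proof of Theorems \ref{theo:upper} and \ref{theo:emp}]
Under \eqref{eq:tail} we have $T(x)=O(x^{-p/(1-\gamma)})$, so $X$ and $\e$ have moments of some order larger than $p$. Moreover $\sum_k2^{kp}\pi_k^{1-\gamma}<\infty$, because $T$ is non-increasing and $2s(1-\gamma)>p$. Item~1 follows from \eqref{eq:oracle} and Proposition~\ref{prop:gen}.

In Item~2, $q<2p$, so that $\pi_k\le C2^{-kq}$. The series in Proposition~\ref{prop:gen} is then at most
\[
Cn^{-\gamma}\sum_{2^{kq}\le n}2^{k(p-q(1-\gamma))}+C\sum_{2^{kq}>n}2^{k(p-q)}\le Cn^{-(q-p)/q}.
\]

If $\e=0$, then \eqref{eq:H} and \eqref{eq:V} hold with $\beta=0$. In addition $\Delta_Q(\mu_n)=0$ for every $Q$, and fine partitions show that $\Gamma(\mu_n)=0$. By \eqref{eq:two}, $W_p^p(\mu_n,\mu)\le C_0\Gamma(\mu)$, and Theorem~\ref{theo:emp} follows as Item~1 did.
\end{proof}

\section{Lower bounds}\label{sec:lower}

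For $M>0$ and $q>p$, let $\mathcal D(M,q)$ be the set of probability measures with $\int|x|^q\mu(dx)\le M$, and let
\[
R_n=\inf_{\hat\mu}\sup_{\mu\in\mathcal D(M,q)}\E W_p^p(\hat\mu,\mu).
\]
We need the error to be really of index $\beta$ in some open set of directions. Precisely, we assume that there are a nonempty open cone $\mathcal C$ and an integer $m'>(q+d)/2$ such that $\mu_\e^*$ is of class $C^{m'}$ on $\Omega=\{t\in\mathcal C:|t|>1\}$ and
\begin{equation}\label{eq:L}
|\partial^\alpha\mu_\e^*(t)|\le c|t|^{-\beta}\qquad\text{on $\Omega$, for all derivatives of order at most $m'$.}
\end{equation}
We may suppose that $\mathcal C=-\mathcal C$.

\begin{theo}\label{theo:lower}
\begin{enumerate}
\item For every error distribution, $R_n\ge c\,(n^{-1/2}+n^{-(q-p)/q})$.
\item Under \eqref{eq:L}, $R_n\ge c\,n^{-p/(2\beta+d)}$.
\item Under \eqref{eq:L}, if $d=p=1$ and $\beta=1/2$, then $R_n\ge c\sqrt{\log n/n}$.
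\end{enumerate}
\end{theo}

For $d=1$, the rate in Item~2 is that of \citet{DFM15}. As in their proof, and following \citet{Fan91}, we use band-limited perturbations.

\begin{cor}\label{cor:minimax}
Let $d\ge1$, $p\ge1$, $\beta>0$ and $q>p$, with $q\ne p/(1-\gamma)$. Assume \eqref{eq:H}, \eqref{eq:L} and $\E|\e|^q<\infty$. If $\tau=p>1$, assume also \eqref{eq:V}. Then
\[
R_n\asymp n^{-\frac p{2\beta+d}}+n^{-\frac12}+n^{-\frac{q-p}q},
\]
unless $d=p=1$ and $\beta=1/2$, in which case $R_n\asymp\sqrt{\log n/n}+n^{-(q-1)/q}$.
\end{cor}

\begin{proof}
Only the upper bound in the exceptional case is not contained in Theorems~\ref{theo:upper} and~\ref{theo:lower}. For $q<2$, apply Item~2 of Theorem~\ref{theo:upper} with a slightly larger $\beta$. For $q>2$, use \citet[Proposition~3.1 and Theorem~3.1]{DFM15}. They give the bound $C\sqrt{\log n/n}$ when $r_\e$ is $C^2$, $|r_\e(t)|+|r_\e'(t)|\le c(1+|t|)^{1/2}$, and $\int_0^\infty\sqrt{P(|Y|\ge x)}\,dx$ is bounded over the class. All this holds here.
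\end{proof}

\begin{rem}
The assumptions on the error hold, for every $q$, for the Laplace, Gamma and symmetrized Gamma laws on the line. They hold for products of such laws, $\beta$ being the sum of the indices and $\mathcal C$ a cone around the diagonal. They also hold for $\mu_\e^*(t)=(1+\|t\|_2^2)^{-\beta/2}$. At the boundary value $q=p/(1-\gamma)$, which we have left aside, our bounds determine $R_n$ only up to a logarithmic factor.
\end{rem}

\begin{rem}\label{rem:RS}
For errors with $d$ independent Laplace coordinates, so that $\beta=2d$, \citet{RS24} state the $W_1$ rate $n^{-1/(2\beta+1)}$, up to logarithms (we refer to the arXiv version). For $d\ge2$, Item~2 of Theorem~\ref{theo:lower} rules out this rate over moment classes. Their argument relies on a bi-Lipschitz equivalence between $W_1$ and its max-sliced version, and this appears to be the origin of the discrepancy. The question does not arise for $d=1$.
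\end{rem}

The next result shows that Condition \eqref{eq:V} cannot be removed from Theorem~\ref{theo:upper}, whichever estimator is used.

\begin{prop}\label{prop:counter}
Let $d=1$, $\beta=2$ and $p=5/2$. There is an error distribution with $\E\e^6<\infty$ and $|r_\e^{(j)}(t)|\le c(1+|t|)^2$ for $0\le j\le4$, such that
\[
\sqrt n\,\inf_{\hat\mu}\sup_{\mu([0,2])=1}\E W_p^p(\hat\mu,\mu)\longrightarrow\infty .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
\textbf{Item 1.} Adding the error does not increase the total variation distance between two samples. So it suffices to apply Le Cam's two-point method \citep[Chapter~2]{T09} to the $X_i$'s. First take the measures $(\frac12\pm\frac1{8\sqrt n})\delta_0+(\frac12\mp\frac1{8\sqrt n})\delta_x$ with $|x|^q=M$, between which $W_p^p=M^{p/q}/(4\sqrt n)$. Then take $\delta_0$ and $(1-\frac1{2n})\delta_0+\frac1{2n}\delta_x$ with $|x|^q=2nM$, between which $W_p^p=(2nM)^{p/q}/(2n)$. In both cases the laws of the two samples are at total variation distance at most $1/2$.

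\medskip\noindent\textbf{A Bayesian bound.} Let $f_0$ be the density proportional to $(1+|x|)^{-2m'}$. Consider finitely many functions $g_i$ with $\int g_i=0$ and $\sum_i|g_i|\le f_0/4$. For $\theta_i\in[-2,2]$, put
\[
\mu_\theta=(1-a)\delta_0+a\Big(f_0+\sum_i\theta_ig_i\Big)dx,\qquad P_\theta=\mu_\theta\star\mu_\e .
\]
Here $a\in(0,1)$ is a fixed number, so small that all the $\mu_\theta$ belong to $\mathcal D(M,q)$. Suppose that
\begin{equation}\label{eq:chi}
\chi^2(P_{\theta+v},P_\theta)\le\|v\|_2^2/n
\end{equation}
whenever both measures are defined. Draw the $\theta_i$ independently with density $\cos^2(\pi x/2)$ on $[-1,1]$. We claim that, for every vector $z$ and every statistic $S$,
\begin{equation}\label{eq:bayes}
\E|S-\langle z,\theta\rangle|\ge\|z\|_2/48 .
\end{equation}
This is a variant of the Bayesian Cram\'er--Rao inequality. To prove it, assume $z\neq0$ and let $v=z/(6\|z\|_2)$. Total variation is bounded by the Hellinger distance, whose square is subadditive over products and bounded by $\chi^2$. Hence the laws of $\theta$ and $\theta-v$ are at total variation distance at most $\pi\|v\|_2/2$, and $P_\theta^{\otimes n}$ and $P_{\theta+v}^{\otimes n}$ are at distance at most $\|v\|_2$. The laws of $(\theta,Y_1,\dots,Y_n)$ and $(\theta-v,Y_1,\dots,Y_n)$ are therefore at distance at most $(1+\pi/2)/6<1/2$. So are the laws of $Z=S-\langle z,\theta\rangle$ and $Z+\|z\|_2/6$. This forces $P(|Z|\ge\|z\|_2/12)\ge1/4$, which gives \eqref{eq:bayes}.

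To check \eqref{eq:chi}, note that $f_0\star\mu_\e\ge cf_0$. Let $u=\sum_iv_ig_i$. If $u^*$ is smooth with compact support in $\Omega$, then Plancherel's identity and \eqref{eq:L} give
\begin{equation}\label{eq:chi2}
\chi^2(P_{\theta+v},P_\theta)\le C\int(1+|x|)^{2m'}(u\star\mu_\e)^2dx\le C\sum_{\alpha}\int|t|^{-2\beta}|\partial^\alpha u^*(t)|^2dt ,
\end{equation}
the sum being over derivatives of order at most $m'$.

Take an even smooth function $G\ge0$, with compact support in $\Omega$, which is positive on a translate of $[0,2\pi]^d$. Define $H$ by $H^*=G/(\sum_{l\in\Z^d}G(\cdot+2\pi l)^2)^{1/2}$. Then $H$ is a real Schwartz function with integral $0$, and its integer translates are orthonormal. For an integer $N\ge1$ and $i\in\{0,\dots,N-1\}^d$, let $H_{N,i}(x)=H(Nx-i)$. The decay of $H$ gives $\sum_i|H_{N,i}|\le Cf_0$. By the Cauchy--Schwarz inequality, $u=\sum_iv_iH_{N,i}$ satisfies $\int(1+|x|)^{2m'}u^2\le CN^{-d}\|v\|_2^2$. Since $u^*$ is supported in $\{N\le|t|\le CN\}$, for this function
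\begin{equation}\label{eq:block}
\text{the right side of \eqref{eq:chi2} is at most }CN^{-2\beta-d}\|v\|_2^2 .
\end{equation}

\medskip\noindent\textbf{Item 2.} Take $N=\lceil n^{1/(2\beta+d)}\rceil$ and $g_i=c_0H_{N,i}$. For a small constant $c_0$, we have $\sum|g_i|\le f_0/4$ and \eqref{eq:chi} holds. Given an estimator $\hat\mu$, put $\hat\theta_i=N^d(ac_0)^{-1}\int H_{N,i}\,d(\hat\mu-\mu_0)$, where $\mu_0$ corresponds to $\theta=0$. The functions $\sum_i\pm H_{N,i}$ are $CN$-Lipschitz. Hence, by orthogonality,
\[
W_1(\hat\mu,\mu_\theta)\ge cN^{-1-d}\sum_i|\hat\theta_i-\theta_i| .
\]
By \eqref{eq:bayes}, $\E W_1(\hat\mu,\mu_\theta)\ge c/N$. We conclude with $\E W_p^p\ge(\E W_1)^p$.

\medskip\noindent\textbf{Item 3.} Let $J=\lfloor\frac12\log_2n\rfloor$, and use the functions $g_{j,i}=c_0n^{-1/2}2^jH_{2^j,i}$ for $0\le j\le J$ and $0\le i<2^j$. Their absolute values sum to at most $Cc_0f_0$. The frequency supports of the different levels $j$ have bounded overlap, so \eqref{eq:block} gives \eqref{eq:chi} for small $c_0$. Let $H_1(x)=\int_{-\infty}^xH$. The distribution function of $\mu_\theta$ is
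\[
F_\theta(x)=F_0(x)+ac_0n^{-1/2}\sum_{j,i}\theta_{j,i}H_1(2^jx-i).
\]
Let $\hat F$ be the distribution function of $\hat\mu$. For $x\in[0,1)$, apply \eqref{eq:bayes} and keep only the indices $i=\lfloor2^jx\rfloor$ in the Euclidean norm. By the Cauchy--Schwarz inequality,
\[
\E|\hat F(x)-F_\theta(x)|\ge\frac c{\sqrt{n(J+1)}}\sum_{j=0}^J\big|H_1(2^jx-\lfloor2^jx\rfloor)\big| .
\]
Integrating over $[0,1)$ yields $\E W_1(\hat\mu,\mu_\theta)\ge c\sqrt{(J+1)/n}\int_0^1|H_1|$. The last integral is positive, because $H_1$ is analytic and not identically zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
The error will shift different frequencies by different amounts. In this way, perturbations of $\mu$ at many scales and locations are all sent to a small interval where the density of $Y$ is large.

\medskip\noindent\textbf{The error.} Let $\lambda(x)=e^{-|x|}/2$, so that $\lambda^*(t)=(1+t^2)^{-1}$. Let $g$ be the density proportional to $(1+x^2)^{-4}$. Its transform $g^*(t)$ is $e^{-|t|}$ times a polynomial in $|t|$ with positive coefficients, so the first four derivatives of $g^*$ are bounded by $Cg^*$. For integers $J_0=1$ and $J_{l+1}\ge2J_l$, put
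\[
B(t)=\sum_{l\ge0}J_l^{-2/3}g^*(t/J_l).
\]
To each $J=J_l$ with $l\ge1$, we attach scales $J^{-3}\ge h_1>\dots>h_J$ and bands $I_j=\{(Jh_j)^{-1}\le|t|\le J/h_j\}$. Let $t_0$ be a large constant. Choosing in turn $J_1$, its scales, $J_2$, and so on, we can ensure that:
\begin{itemize}
\item all the bands are at distance at least $2$ from each other and from $[-t_0,t_0]$;
\item $B\le\lambda^*/2$ within distance $1$ of every band;
\item $J_{l+1}^{-1/3}\le h_J^3/J$ for $J=J_l$.
\end{itemize}
Let $U$ be a smooth function with $|U|=1$ and $U(-t)=\overline{U(t)}$, equal to $e^{-ijt/J}$ on the band $I_j$ attached to $J$, and equal to $1$ at distance at least $1$ from all the bands. Its first eight derivatives can be bounded by an absolute constant. The inverse Fourier transform of $(U-1)\lambda^*$ is then real and bounded in absolute value by $Cg/t_0$. Hence, for large $t_0$, the function $B+U\lambda^*$ is proportional to the Fourier transform of a density $f_\e$. This density has a sixth moment and satisfies
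\begin{equation}\label{eq:feps}
f_\e(y)\ge c\,g(y)+cJ^{1/3}g(Jy)\qquad\text{for every }J=J_l .
\end{equation}
We have $|B+U\lambda^*|\ge(B+\lambda^*)/3$, and the first four derivatives of $B+U\lambda^*$ are bounded by $C(B+\lambda^*)$. The bounds on $r_\e$ follow.

\medskip\noindent\textbf{One perturbation.} Fix $J=J_l$ and $1\le j\le J$, and write $h=h_j$. For $j/J\le x\le(j+1)/J-4h$, let $\xi_{x,h}=\delta_x-3\delta_{x+h}+3\delta_{x+2h}-\delta_{x+3h}$. We claim that
\begin{equation}\label{eq:one}
\int\frac{(\xi_{x,h}\star f_\e)^2}{f_\e}\le Ch^3J^{-1/3}.
\end{equation}
Up to normalization, $f_\e=\lambda(\cdot+j/J)+f_1+f_2$, where $f_1^*(t)=(U(t)-e^{-ijt/J})\lambda^*(t)$ and $f_2^*=B$. The function $\xi_{x,h}\star\lambda(\cdot+j/J)$ is $O(h)$ on a subinterval of $[0,1/J]$ of length $3h$, and $O(h^3e^{-|y|})$ elsewhere. By \eqref{eq:feps}, it contributes $O(h^3J^{-1/3}+h^6)$. For the other two terms, let $\|\cdot\|$ be the norm of $L^2(dy/g)$. Since $f_1^*$ vanishes on $I_j$, Plancherel's identity gives
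\[
\|\xi_{x,h}\star f_1\|^2\le C\int_{\R\setminus I_j}\frac{\min\{1,h^6(1+|t|)^6\}}{(1+t^2)^2}\,dt\le Ch^3J^{-3}.
\]
In $f_2$, we bound the terms of index at most $l$ through their third derivative, and the others by the triangle inequality. This gives $\|\xi_{x,h}\star f_2\|\le Ch^3J^3+CJ_{l+1}^{-1/6}$, whose square is at most $Ch^3/J$. So \eqref{eq:one} holds.

\medskip\noindent\textbf{Conclusion.} For each $j\le J$, consider the points $x=j/J+4ih_j$ with $0\le i<\lfloor(4Jh_j)^{-1}\rfloor$. For signs $\theta_{j,x}=\pm1$, let $\mu_\theta$ be the sum of the measures
\[
a_j\Big(4\sum_{i=0}^3\delta_{x+ih_j}+\theta_{j,x}\,\xi_{x,h_j}\Big),\qquad a_j=c_0J^{1/6}h_j^{-3/2}n^{-1/2},
\]
and of a mass at $0$ which makes it a probability measure. For large $n$ this mass is at least $1/2$, so the density of $Y$ is at least $f_\e/2$. By \eqref{eq:one}, if $c_0$ is small, changing one sign changes the law of $Y$ by at most $1/(4n)$ in $\chi^2$ divergence. If $\theta_{j,x}\ne\theta'_{j,x}$, every coupling of $\mu_\theta$ and $\mu_{\theta'}$ moves a mass at least $2a_j$ across the empty interval $(x,x+h_j)$. These intervals are disjoint, so
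\[
W_p^p(\mu_\theta,\mu_{\theta'})\ge2\sum_{j,x}a_jh_j^p\,\I_{\{\theta_{j,x}\ne\theta'_{j,x}\}} .
\]
Replacing $\hat\mu$ by the nearest $\mu_\theta$ costs a factor at most $2^p$. Assouad's lemma \citep[Chapter~2]{T09} then bounds the minimax risk from below by $c\sum_j(Jh_j)^{-1}a_jh_j^{5/2}=cc_0J^{1/6}n^{-1/2}$, for all large $n$. The constants do not depend on $J$, which is arbitrarily large.
\end{proof}

\section{Proof of Proposition \ref{prop:transport}}\label{sec:proof1}

We replace a pair of Kantorovich potentials by a single smooth function, using a construction of Whitney type. We then expand this function over scales. Two cubes are said to \emph{touch} if their closures meet.

\paragraph{The partition $\cW$.}
By Kantorovich duality \citep[Theorem~5.10]{Vil08}, there are bounded continuous functions $\phi,\psi$ with $\psi(y)-\phi(x)\le|x-y|^p$ for all $x,y$, and
\begin{equation}\label{eq:dual}
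\int\psi\,d\nu-\int\phi\,d\mu\ge\tfrac12W_p^p(\mu,\nu).
\end{equation}
We have $\psi(y)-2^p|y|^p\le\phi(x)+2^p|x|^p$. Adding the same constant to both functions, we may thus assume that $\psi(y)\le2^p|y|^p$ and $\phi(x)\ge-2^p|x|^p$. Now replace $\psi(y)$ by $\max(\psi(y),-4^p|y|^p)$. Then \eqref{eq:dual} still holds, $|\psi(y)|\le4^p|y|^p$, and $\psi(y)-\phi(x)\le4^p|x-y|^p$. With $C_1=6^p+2$, define
\[
\Phi=\phi+C_1\sum_{Q\in\cP}\ell_Q^p\I_{2Q},\qquad
\Psi=\psi-C_1\sum_{Q\in\cP'}\ell_Q^p\I_{2Q}.
\]
A point $y$ belongs to at most $2^d$ cubes $2Q$ of a given size, and only if $\ell_Q\le2L(y)$. Both sums are therefore bounded by $CL^p$, and
\begin{equation}\label{eq:pair}
\Psi(y)-\Phi(x)\le4^p|x-y|^p,\qquad|\Psi|\le CL^p .
\end{equation}

Call a cube $Q\in\cQ$ \emph{slack} if
\[
\inf_{3Q}\Phi-\sup_{3Q}\Psi\ge2\ell_Q^p .
\]
If $R$ is a child of a cube $Q$ of $\cP$ or $\cP'$, then $3R\subset2Q$. So $\inf_{3R}\Phi-\sup_{3R}\Psi\ge C_1\ell_Q^p-(6\ell_Q)^p$, and $R$ is slack. Consequently the maximal slack cubes form a partition $\cW\subset\cT(\cP)\cap\cT(\cP')$. Put $\rho(z)=\ell_Q$ for $z\in Q\in\cW$, and note that $\rho\le L$.

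Let $Q\in\cW$. The cube $2Q$ is the union of the dyadic cubes $R$ of side $\ell_Q/2$ that touch $Q$. Each such $R$ belongs to $\cQ$ and satisfies $3R\subset3Q$. It is thus slack, and lies in a cube of $\cW$. Hence any $Q'\in\cW$ that meets $2Q$ touches $Q$ and has $\ell_{Q'}\ge\ell_Q/2$. Exchanging the roles of $Q$ and $Q'$, we obtain
\begin{equation}\label{eq:graded}
\ell_Q/2\le\rho\le2\ell_Q\qquad\text{on }2Q .
\end{equation}
In particular, the cubes $2Q$, $Q\in\cW$, have bounded overlap.

\paragraph{A smooth test function.}
For $Q\in\cW$, set
\[
a_Q=\sup_{7Q}\Psi,\qquad c_Q=\min\Big(a_Q+\ell_Q^p,\ \inf_{3Q}\Phi-\ell_Q^p\Big).
\]
Since $Q$ is slack,
\begin{equation}\label{eq:sandwich}
\sup_{3Q}\Psi+\ell_Q^p\le c_Q\le\inf_{3Q}\Phi-\ell_Q^p .
\end{equation}
By \eqref{eq:pair}, $|c_Q-a_Q|\le C\ell_Q^p$, and $|a_Q|\le CL^p$ on $Q$.

Let $Q,Q'\in\cW$ touch. We claim that $a_{Q'}\le a_Q+C\ell_Q^p$. If $Q$ is a root, this follows from the bounds on $|a_Q|$ and $|a_{Q'}|$. Otherwise, the parent $\hat Q$ of $Q$ is not slack, and $3\hat Q\subset7Q$. So there is $x\in7Q$ with $\Phi(x)\le a_Q+2(2\ell_Q)^p$. By \eqref{eq:pair} and \eqref{eq:graded}, $a_{Q'}\le\Phi(x)+C\ell_Q^p$, and the claim follows. By symmetry,
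\begin{equation}\label{eq:neighbours}
|c_Q-c_{Q'}|\le C\ell_Q^p .
\end{equation}

By \eqref{eq:graded}, there is a smooth nonnegative partition of unity $(\theta_Q)_{Q\in\cW}$, with $\theta_Q$ supported in $2Q$ and $|\nabla^j\theta_Q|\le C\ell_Q^{-j}$ for $j\le K$. Let $f=\sum_Qc_Q\theta_Q$. On a cube $Q\in\cW$, we can write $f=c_Q+\sum_{Q'}(c_{Q'}-c_Q)\theta_{Q'}$, where only cubes touching $Q$ contribute. So \eqref{eq:neighbours} gives
\begin{equation}\label{eq:f}
|f|\le CL^p,\qquad|\nabla^jf|\le C\rho^{p-j}\quad(1\le j\le K).
\end{equation}
From \eqref{eq:graded} and \eqref{eq:sandwich}, $\Psi+(\rho/2)^p\le f\le\Phi-(\rho/2)^p$. We integrate the first inequality against $\nu$ and the second against $\mu$. Since $\sum_{\cW}\ell_Q^p\I_{2Q}\le C\rho^p$, we get from \eqref{eq:dual}, with $\xi=\nu-\mu$,
\begin{equation}\label{eq:half}
\tfrac12W_p^p(\mu,\nu)+c\sum_{Q\in\cW}\big(b_Q(\mu)+b_Q(\nu)\big)
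\le\int f\,d\xi+C_1\sum_{Q\in\cP}b_Q(\mu)+C_1\sum_{Q\in\cP'}b_Q(\nu).
\end{equation}

\paragraph{Control of $\int f\,d\xi$.}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $[-1,1]^d$ and supported in $[-3/2,3/2]^d$. Put $\chi_0=\chi$, and $\chi_k=\chi(2^{-k}\cdot)-\chi(2^{1-k}\cdot)$ for $k\ge1$. Then $\int f\,d\xi=\sum_k\int\chi_kf\,d\xi$.

Fix $k$, and let $g=\chi_kf$ and $\bar h=2^{k-2}$. The kernel $\kappa$ is even, and $\kappa_h\star\kappa_h\star g\to g$ uniformly as $h\to0$. A telescoping sum therefore gives
\begin{equation}\label{eq:tele}
\int g\,d\xi=\int(\kappa_{\bar h}\star g)(\kappa_{\bar h}\star\xi)\,dx
+\sum_{h\le\bar h}\int\big[(\kappa_{h/2}-\kappa_h)\star g\big]\big[(\kappa_{h/2}+\kappa_h)\star\xi\big]\,dx .
\end{equation}
For $h\le\bar h$, let $B=x+[-h/8,h/8]^d$. The convolutions of $g$ vanish at $x$ unless $B$ meets the support of $\chi_k$, in which case $\bar h\le L\le4\bar h$ on $B$. We claim that
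\begin{equation}\label{eq:coef}
|(\kappa_{h/2}-\kappa_h)\star g(x)|\le Ch^{p-d}\int_B\big[w(\rho(z)/h)+w(L(z)/h)\big]\,dz .
\end{equation}
Recall that $\kappa_{h/2}-\kappa_h$ is orthogonal to the polynomials of degree less than $K$.

Suppose first that $\rho(z_0)\ge h$ for some $z_0\in B$. By \eqref{eq:graded}, $\rho$ is within a factor $2$ of $\rho(z_0)$ on $B$. Since $\rho\le L$ and $K>p$, Leibniz's rule and \eqref{eq:f} give $|\nabla^Kg|\le C\rho(z_0)^{p-K}$ on $B$. By Taylor's formula, the left side of \eqref{eq:coef} is at most $Ch^K\rho(z_0)^{p-K}=Ch^pw(\rho(z_0)/h)$, as required.

Suppose now that $\rho<h$ on $B$. Let $\bar f$ be the mean of $f$ over $B$, and write $g=\chi_k(f-\bar f)+\bar f\chi_k$. By Poincar\'e's inequality, the first term contributes at most
\[
Ch^{-d}\int_B|f-\bar f|\le Ch^{1-d}\int_B\rho^{p-1}=Ch^{p-d}\int_Bw(\rho/h).
\]
By Taylor's formula, the second one contributes at most $C\bar h^p(h/\bar h)^K=Ch^pw(\bar h/h)$. This proves \eqref{eq:coef}.

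As $|g|\le C\bar h^p$, the right side of \eqref{eq:coef} with $h=\bar h$ also bounds $|\kappa_{\bar h}\star g(x)|$. Insert these bounds in \eqref{eq:tele} and integrate first in $x$. This produces $e_{h/2}(z)+e_h(z)$, where $e_h$ is built from $u_h=\kappa_h\star\xi$. The ratio $w(2a)/w(a)$ is bounded above and below, and each $z$ is involved for at most three values of $k$. Therefore
\begin{align*}
\Big|\int f\,d\xi\Big|&\le C\int\sum_{h\le L(z)}h^p\big[w(\rho(z)/h)+w(L(z)/h)\big]e_h(z)\,dz\\
&=C\sum_{Q\in\cW}D_Q(\mu-\nu)+C\sum_{Q\in\cR}D_Q(\mu-\nu).
\end{align*}
Together with \eqref{eq:half}, this proves Proposition~\ref{prop:transport}.\qed

\section{Proof of Proposition \ref{prop:gen}}\label{sec:proof2}

If $\tau\le p-1/2$, we increase $\beta$ until $p-1/2<\tau<p$. This preserves \eqref{eq:H} and the inequality $K>\tau$, and changes neither $\gamma$ nor $\Gamma$. In all cases we then have $m+\beta\ge\tau+1/2>p$. Fix $s\in(p,m+\beta]$ with $\E|\e|^s<\infty$.

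We bound each $\E\Gamma_k(\mu)$ separately. From now on $k$ is fixed, $L=2^k$, all bandwidths satisfy $h\le L$, and
\[
V_h=L^{-d}(L/h)^{2\tau}=h^{-d}(L/h)^{2\beta}.
\]
Constants do not depend on $k$, $h$, $n$ or $\mu$.

\begin{lem}\label{lem:kernel}
We have
\[
\text{\rm(a)}\ \int\tilde\kappa_h^2\le CV_h,\qquad\qquad
\text{\rm(b)}\ \int_{|x|\ge L/2}\tilde\kappa_h^2\le CV_hL^{-2s}.
\]
Under \eqref{eq:V}, we also have
\[
\text{\rm(c)}\ \int(1+|x|/h)^{1/2}\,\tilde\kappa_h(x)^2\,dx\le CV_h .
\]
\end{lem}

\begin{proof}
By Plancherel's identity and \eqref{eq:H}, $\int\tilde\kappa_h^2\le Ch^{-d}(1\wedge h)^{-2\beta}\le CV_h$. This is (a).

For (b), we treat the low frequencies by Wiener's classical argument. Let $\eta\in C_c^\infty$ be equal to $1$ near $0$, and let $\zeta$ be a Schwartz function with $\zeta^*=1$ on the support of $\eta$. Put $u=\zeta-\E\zeta(\cdot-\delta\e)$. By dominated convergence, we can fix $\delta>0$ so that $u$ has norm at most $1/2$ in the convolution algebra $L^1((1+|x|)^sdx)$. Then $\eta(t)r_\e(\delta t)=\eta(t)\sum_{j\ge0}u^*(t)^j$ is the Fourier transform of an element of this algebra. Hence $r_\e=g^*+r_1$, where $\int(1+|x|)^s|g|<\infty$ and $r_1=(1-\eta(\cdot/\delta))r_\e$ vanishes near $0$.

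On $\{|x|\ge L/2\}$, the function $\kappa_h\star g$ coincides with $\kappa_h\star(g\I_{\{|x|\ge L/4\}})$. Its squared $L^2$ norm there is thus at most $Ch^{-d}L^{-2s}$. On the support of $r_1$ we have $h\le C|ht|$ and $1+|t|\le C|t|$. So the derivatives of order $m$ of $\kappa^*(ht)r_1(t)$ are bounded by $C|t|^\beta(1+|ht|)^{-\beta-d}$. By Plancherel's identity, the inverse Fourier transform of this function has squared $L^2$ norm at most $CL^{-2m}h^{-d-2\beta}=CV_hL^{-2(m+\beta)}$ on $\{|x|\ge L/2\}$. This proves (b).

For (c), let $F(t)=(1\wedge h)^\beta\kappa^*(t)r_\e(t/h)$. The quantities $\|F\|_\infty$, $\|F\|_1$ and $\|\nabla F\|_1$ are bounded uniformly in $h$. This follows from \eqref{eq:H} and the rapid decay of $\kappa^*$, together with \eqref{eq:V} for the gradient when $h<1$. Hence $\|F(\cdot+v)-F\|_2^2\le C\min(1,|v|)$. Integrating against $|v|^{-d-1/2}dv$ shows that $F$ is bounded in the Sobolev space $H^{1/4}$. After rescaling, this is (c).
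\end{proof}

\paragraph{Variances.}
Let $E_0=\R^d$, and $E_k=\{y:|y|\ge L/4\}$ for $k\ge1$. The set $E_k$ contains $2Q$ for every $Q\in\cQ$ with $Q\subset A_k$. Moreover $\mu(E_k)\le\pi_k$ and $P(Y\in E_k)\le\pi_k$. For $z\in A_k$, put
\[
\omega_h(z)=h^{-d}\int_{|x-z|\le h/4}\E\big[\tilde\kappa_h(x-Y)^2\I_{E_k}(Y)\big]\,dx ,
\]
and define $\omega_h'(z)$ in the same way with the complement of $E_k$. In $\omega_h'$, only values with $|x-Y|\ge L/2$ occur. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:omega}
\int_{A_k}\omega_h\le CV_h\pi_k,\qquad\int_{A_k}\omega'_h\le CV_hL^{-2s}.
\end{equation}
Let $e_h$ be built from $u_h=\hat f_h-\E\hat f_h$, and let $\sigma_h^2=(\omega_h+\omega_h')/n$. By the Cauchy--Schwarz inequality, $\E e_h(z)^2\le\sigma_h(z)^2$. Since $A_k$ has volume at most $4^dL^d$,
\begin{equation}\label{eq:sigma}
\int_{A_k}h^p\sigma_h\le C\,U_k\,(L/h)^{\tau-p},\qquad\text{where }U_k=L^p\sqrt{\pi_k/n}.
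\end{equation}

\paragraph{The case $n\pi_k<1$.}
We partition $A_k$ into its roots. Only cubes of side $L$ or $L/2$ then appear in $\Gamma_k$, so that
\[
\E\Gamma_k(\mu)\le CL^p\pi_k+CL^p\sum_{h\le L}(h/L)^K\int_{A_k}\E e_h .
\]
Split the sum defining $\hat f_h$ according to whether $Y_i\in E_k$ or not, and center both parts. The first part contributes to $\int_{A_k}\E e_h$ at most
\[
2\pi_k\sup_y\int_{|x|\le3L}|\tilde\kappa_h(x-y)|\,dx\le C\pi_k(L/h)^\tau ,
\]
by Lemma~\ref{lem:kernel}(a). The second part contributes at most $\int_{A_k}(\omega_h'/n)^{1/2}\le C(L/h)^\tau L^{-s}n^{-1/2}$. As $K>\tau$,
\begin{equation}\label{eq:far}
\E\Gamma_k(\mu)\le CL^p\pi_k+CL^{p-s}n^{-1/2}.
\end{equation}

\paragraph{The case $n\pi_k\ge1$: choice of the partition.}
Let $h_0$ be the largest dyadic number not exceeding $L(n\pi_k)^{-\gamma/p}$. Let $\Lambda$ be the measure on $A_k$ with density
\[
G(z)=\max_{h_0/2\le\ell\le L}\ \sum_{h\le L}h^p\,w(\ell/h)\,\sigma_h(z),
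\]
where $\ell$ is dyadic. We shall see below that $\Lambda$ is finite. By Minkowski's inequality,
\begin{equation}\label{eq:Lambda}
\big(\E\Delta_Q(\mu)^2\big)^{1/2}\le\Lambda(Q)\qquad\text{for }Q\in\cQ,\ Q\subset A_k,\ \ell_Q\ge h_0/2 .
\end{equation}
Write $b_Q=b_Q(\mu)$. The next lemma is the reason why the number of scales does not enter the final bound.

\begin{lem}\label{lem:packing}
For every finite measure $\Lambda$ on $A_k$,
\[
\sum_{Q\in\cQ,\ Q\subset A_k,\ b_Q>\Lambda(Q)}\frac{\Lambda(Q)^2}{b_Q}\le6(d+1)\Lambda(A_k).
\]
\end{lem}

\begin{proof}
Let $F(a,b)=a^2/(a+b)$ for $a,b\ge0$, with $F(0,0)=0$. This function is non-increasing in $b$, and it is subadditive by the Cauchy--Schwarz inequality. Let $R$ range over the dyadic subcubes of $Q$ of side $2^{-d-1}\ell_Q$. The cubes $2R$ lie in $2Q$ and overlap at most $2^d$ times, so $\sum_Rb_R\le2^{d-(d+1)p}b_Q\le b_Q/2$. Therefore
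\[
\sum_RF(\Lambda(R),b_R)\ge F(\Lambda(Q),b_Q/2)\ge F(\Lambda(Q),b_Q)+\frac{\Lambda(Q)^2}{6b_Q}\I_{\{b_Q>\Lambda(Q)\}} .
\]
Let $S_j$ be the sum of $F(\Lambda(Q),b_Q)$ over the cubes of $A_k$ of side $2^{-j}L$. These cubes contribute at most $6(S_{j+d+1}-S_j)$ to the sum of the lemma. Since $0\le S_j\le\Lambda(A_k)$, summing over $j$ gives the result.
\end{proof}

Starting from the roots of $A_k$, subdivide each cube $Q$ as long as $b_Q>\Lambda(Q)$ and $\ell_Q>h_0$. This produces a non-random finite partition $\cP$ of $A_k$, with
\[
\sum_{Q\in\cP}b_Q\le\Lambda(A_k)+2^dh_0^p\pi_k .
\]
The roots, the cubes of $\cP$, and the children of the cubes of $\cP$ form three partitions of $A_k$. By \eqref{eq:Lambda}, the sum of $\E\Delta_Q(\mu)$ over each of them is at most $\Lambda(A_k)$. Any other cube of $\cT(\cP)$ has been subdivided, so it satisfies $b_Q>\Lambda(Q)$. For such a cube, the inequality $(x-b)_+\le x^2/(4b)$ gives
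\[
\E\big(C_0\Delta_Q(\mu)-b_Q\big)_+\le\frac{C_0^2\Lambda(Q)^2}{4b_Q}.
\]
By Lemma~\ref{lem:packing} and the choice of $h_0$,
\begin{equation}\label{eq:near}
\E\Gamma_k(\mu)\le CL^p\pi_k(n\pi_k)^{-\gamma}+C\Lambda(A_k).
\end{equation}

\paragraph{Control of $\Lambda(A_k)$ when $\tau\ne p$.}
For $\ell\ge h_0/2$, we have
\begin{equation}\label{eq:w}
w(\ell/h)\le C\min\{1,(h/h_0)^{K-p}\}.
\end{equation}
Using \eqref{eq:sigma} and $K>\tau$, and summing geometric series, we obtain
\[
\Lambda(A_k)\le CU_k(L/h_0)^{(\tau-p)_+}\le CL^p\pi_k(n\pi_k)^{-\gamma}.
\]

\paragraph{Control of $\Lambda(A_k)$ when $\tau=p>1$.}
Now $\gamma=1/2$, $U_k=L^p\pi_k(n\pi_k)^{-\gamma}$ and $h^{2p}V_h=L^{2p-d}$. Because $p>1$,
\begin{equation}\label{eq:sumw}
\sum_hw(\ell/h)\le C\qquad\text{uniformly in }\ell .
\end{equation}
By \eqref{eq:w} and \eqref{eq:sumw},
\[
G\le C\Big(\sum_{h_0\le h\le L}h^{2p}\sigma_h^2\Big)^{1/2}+C\sum_{h<h_0}(h/h_0)^{K-p}h^p\sigma_h .
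\]
The first sum has at most $C\log(2n)$ terms. So \eqref{eq:omega} and \eqref{eq:sigma} give $\Lambda(A_k)\le CU_k\sqrt{\log(2n)}$, without using \eqref{eq:V}.

Assume now \eqref{eq:V}. By \eqref{eq:sumw},
\begin{equation}\label{eq:G}
\sqrt n\,G\le C\Big(\sup_{h\le L}h^{2p}\omega_h\Big)^{1/2}+C\Big(\sum_{h\le L}h^{2p}\omega'_h\Big)^{1/2}.
\end{equation}
Parts (b) and (c) of Lemma~\ref{lem:kernel} give
\[
\sum_{h\le L}\int_{A_k}h^{2p}\omega_h'\le CL^{2p-d}\sum_{h\le L}\min\{L^{-2s},(h/L)^{1/2}\}\le CL^{2p-d}(1+k)L^{-2s}.
\]
Hence the second term of \eqref{eq:G} has integral at most $CL^p\sqrt{\pi_k}$ over $A_k$.

For the first term we use the maximal theorem of \citet{Zo76}, which reads as follows. Let $(v_h)$ be a countable family of functions on $\R^d$ such that
\begin{equation}\label{eq:Zo}
\sup_h\|v_h\|_1\le C,\qquad\sup_{y\ne0}\int_{|x|\ge2|y|}\sup_h|v_h(x-y)-v_h(x)|\,dx\le C .
\end{equation}
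Then the set $\{\sup_h|v_h\star u|>a\}$ has volume at most $C'\|u\|_1/a$, for all $u\in L^1$ and $a>0$, where $C'$ depends only on $C$ and $d$. When the $v_h$ are bounded and continuous, this extends to finite measures $u$ by mollification and Fatou's lemma.

Fix $\varphi\in C_c^\infty$ with $\varphi\ge\I_{[-1/4,1/4]^d}$, and let $v_h=V_h^{-1}\,h^{-d}\varphi(\cdot/h)\star\tilde\kappa_h^2$ for $h\le L$. By Lemma~\ref{lem:kernel}(c),
\[
\int(1+|x|/h)^{1/2}\big(v_h+h|\nabla v_h|\big)\,dx\le C .
\]
It follows that
\[
\int_{|x|\ge2|y|}|v_h(x-y)-v_h(x)|\,dx\le C\min\{|y|/h,(h/|y|)^{1/2}\},
\]
and \eqref{eq:Zo} is obtained by summing over dyadic $h$. Let $P_k$ be the restriction to $E_k$ of the law of $Y$. It has mass at most $\pi_k$, and $h^{2p}\omega_h\le L^{2p-d}\,v_h\star P_k$. Therefore
\[
\int_{A_k}\Big(\sup_{h\le L}h^{2p}\omega_h\Big)^{1/2}\le CL^{p-d/2}\int_0^\infty\min\Big(L^d,\frac{\pi_k}{a^2}\Big)da\le CL^p\sqrt{\pi_k}.
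\]
Returning to \eqref{eq:G}, we conclude that $\Lambda(A_k)\le CU_k$.

\medskip
We insert these bounds on $\Lambda(A_k)$ in \eqref{eq:near}, and sum \eqref{eq:far} and \eqref{eq:near} over $k$. Since $\sum_k2^{k(p-s)}<\infty$, Proposition~\ref{prop:gen} follows.\qed

\end{document}
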